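\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\Sch{\mathcal{S}}
\newcommand\PP{\mathcal{P}}
\newcommand\vk{\varkappa}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing for modified and quartic KdV]{Symplectic non-squeezing for the modified and quartic KdV flows on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove symplectic non-squeezing, for balls of every radius and for all times, for the defocusing modified KdV equation and the quartic KdV equation on $\R$. The symplectic space $\dot H^{-1/2}$ is scaling-critical for the first equation and supercritical for the second. Neither proof assumes well-posedness in this space. For modified KdV, an exact positivity identity shows that commuting flows approximate the evolution weakly, uniformly on critical balls. For quartic KdV, trains of fast solitons show that the image of every ball is weakly dense in $H^{-1/2}$.
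\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions on the line of the defocusing modified Korteweg--de Vries equation
\begin{equation}\label{mKdV}\tag{mKdV}
\frac{d}{dt}q=-q'''+6q^2q'
\end{equation}
and of the quartic equation
\begin{equation}\label{qKdV}\tag{qKdV}
\frac{d}{dt}q=-q'''-(q^4)'.
\end{equation}
After multiplying $q$ by a constant, these are the cases $p=3,4$ of $q_t=-q'''+(q^p)'$. With KdV, which is $p=2$, they exhaust the mass-subcritical integer powers. Both are globally well-posed on Schwartz space $\Sch$; see \cite{Kato}. The first is completely integrable and the second is not.

All these equations are Hamiltonian for the form $\omega(u,v)=\int u\,\partial_x^{-1}v\,dx$. Its natural domain is the real Hilbert space
\[
\HH:=\dot H^{-\frac12}(\R),\qquad \|q\|^2:=\int\frac{|\hat q(\xi)|^2}{|\xi|}\,d\xi .
\]
Indeed, $\omega(u,v)=(u,Jv)_\HH$, where $J$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. For real $l$ with $\|l\|_{\dot H^{1/2}}=1$ we put
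\[
\Lambda_l(q):=\langle l,q\rangle+i\langle Jl,q\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. This is the coordinate of $q$ along the complex line through the unit vector $|\partial_x|l\in\HH$. Thus $\{|\Lambda_l-\alpha|\le r\}$ is a symplectic cylinder of radius $r$. In finite dimensions, such a cylinder cannot hold the image of a larger ball.

\begin{theorem}[Gromov, \cite{Gromov}]\label{gromov}
Let $0<r<R$, let $\phi$ be a smooth symplectic embedding of a ball of radius $R$ in $\C^n$ into $\C^n$, and let $\Lambda:\C^n\to\C$ be complex linear of norm one. For each $\alpha\in\C$, some point $\zeta$ of the ball satisfies $|\Lambda(\phi(\zeta))-\alpha|>r$.
\end{theorem}

The corresponding statement for KdV is due to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} on the circle and to Ntekoume \cite{N} on the line. We prove it for the other two powers.

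\begin{theorem}\label{sns mKdV}
Let $z\in\HH$, $\|l\|_{\dot H^{1/2}}=1$, $\alpha\in\C$, $0<r<R<\infty$, and $T>0$. There is a Schwartz solution $q$ of \eqref{mKdV} with
\begin{equation}\label{sns}
\|q(0)-z\|<R\qquad\text{and}\qquad|\Lambda_l(q(T))-\alpha|>r .
\end{equation}
\end{theorem}

\begin{theorem}\label{sns qKdV}
Under the same hypotheses, with $l\in H^{1/2}(\R)$, there is a Schwartz solution of \eqref{qKdV} satisfying \eqref{sns}.
\end{theorem}

Such statements do not follow from the symplectic property alone: Abbondandolo \cite{Abb} has constructed a smooth symplectomorphism of Hilbert space that squeezes a ball. Positive results began with the work of Kuksin \cite{Ku} on compact perturbations of linear flows and of Bourgain \cite{Bou} on the periodic cubic NLS. Abbondandolo and Majer \cite{AM} treated convex images under derivative bounds. Infinite volume was reached by Killip, Visan, and Zhang \cite{KVZ1,KVZ2}. At scaling-critical regularity there are the results of Mendelson \cite{Men} for the Klein--Gordon equation and of \cite{KVZ2} for the cubic NLS on $\R^2$. Each of these PDE results rests on a well-posedness theory in the symplectic space.

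That starting point is missing here. The critical Sobolev exponents for $p=2,3,4$ are $-\frac32$, $-\frac12$, $-\frac16$. KdV is well-posed in $H^{-1}$ by the theorem of Killip and Visan \cite{KV}. Balls of $\HH$ are equicontinuous in $H^{-1}$, and this spare half derivative is what allows \cite{N} to approximate the flow on a whole ball. For \eqref{mKdV}, the well-posedness theorem of Harrop-Griffiths, Killip, and Visan \cite{HKV} covers $H^s$ for $s>-\frac12$. At $s=-\frac12$ they show norm inflation for the complex equation and a weaker form of ill-posedness for the real focusing one. For \eqref{qKdV}, the theory stops at $\dot H^{-1/6}$; see Tao \cite{Tao}.

Theorems \ref{sns mKdV} and \ref{sns qKdV} hold for opposite reasons. The first comes with stability in the weak topology.

\begin{theorem}\label{weak mKdV}
The time-$t$ map of \eqref{mKdV} extends uniquely from $\Sch\cap\HH$ to a weakly sequentially continuous map $\Phi_t:\HH\to\HH$. Moreover, $\sup_t\|\Phi_tq\|\le C(\|q\|)$.
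\end{theorem}

Cui and Kenig \cite{CK} proved weak continuity of this flow in $H^{1/4}$. For the quartic equation, in contrast, knowing the data to any accuracy in $\HH$ says nothing about any finite set of measurements at time $T$.

\begin{theorem}\label{dense}
Let $z\in\HH$, $R>0$, and $T>0$. The set
\[
\{q(T):\ q\text{ is a Schwartz solution of \eqref{qKdV} and }\|q(0)-z\|<R\}
\]
is dense in $H^{-1/2}(\R)$ for the weak topology.
\end{theorem}

For \eqref{mKdV} we follow the plan of \cite{N}: we prove non-squeezing for commuting flows $H_\kappa$ of the kind introduced in \cite{KV}, and then send $\kappa\to\infty$. Commuting flows for mKdV appear in \cite{HKV,For}. Controlling the difference of the two flows by local smoothing is an idea of \cite{BKV,HKV}. Our unknown is the Riccati variable of the classical B\"acklund transformation \cite{Wad}; see \cite{BK} for Kato smoothing in a related variable. Recovering Sobolev norms from a family of conserved quantities follows \cite{KVZ3,KT}.

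The difficulty is that a critical ball contains functions of large norm at every scale. It is not equicontinuous, and rescaling does not make it small, so we cannot treat the nonlinear terms as perturbations. The main new ingredient is Lemma \ref{positive}. It writes the velocity field of the difference flow as a pointwise coercive expression plus a twisted derivative, for potentials of any size.

For \eqref{qKdV}, a soliton of width $\lambda^{-1}$ has speed $\lambda^2$ and integral of size $\lambda^{-1/3}$. A train of about $\lambda^{1/3}$ such solitons approximates any nonnegative profile in $\HH$ and carries it rigidly at speed $\lambda^2$. Such trains let us remove a profile just after time $0$ and deliver another just before time $T$. We control them by the energy method of Weinstein \cite{Wei} and Martel, Merle, and Tsai \cite{MMT}, with a number of solitons that tends to infinity. That high frequencies can leave a macroscopic trace was used by Molinet \cite{Mol} to prove ill-posedness of KdV below $H^{-1}$.

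We do not treat the focusing modified KdV equation or powers $p\ge5$, and Theorem \ref{weak mKdV} makes no claim of continuity in norm.

\section{Preliminaries}

Functions are real-valued, the Fourier transform is unitary, and $\|\cdot\|_n$ is the $L^n$ norm. The space $\Sch\cap\HH$ consists of the Schwartz functions of mean zero.

For $\kappa>0$, let $R_\kappa=(2\kappa+\partial_x)^{-1}$, which is convolution with $e^{-2\kappa x}1_{x>0}$. Variation of constants gives, for bounded $f$,
\begin{equation}\label{comp}
f'+2\kappa cf=g,\quad c\ge1\qquad\Longrightarrow\qquad|f|\le R_\kappa|g| .
\end{equation}

\subsection{Riccati variables}
For $q\in\Sch$, define $\theta_\pm=\theta_\pm(\kappa;q)$ as the bounded solutions of
\begin{equation}\label{ric}
\theta_-'+\kappa\sinh2\theta_-=q,\qquad-\theta_+'+\kappa\sinh2\theta_+=q .
\end{equation}
To construct $\theta_-$, solve from $x=-n$ with value $0$ and let $n\to\infty$. By \eqref{comp}, the solution is unique and obeys $|\theta_-|\le R_\kappa|q|$, so it is Schwartz. The same construction and the implicit function theorem give a smooth map $q\mapsto\theta_-$ from $L^2$ to $H^1$. Reflection in $x$ gives $\theta_+$. We abbreviate $\theta=\theta_-$.

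Put $\sigma=\theta_++\theta_-$, $\delta=\theta_+-\theta_-$, and
\[
X=\tanh\sigma,\quad Y=\frac{\sinh\delta}{\cosh\sigma},\quad Z=\frac{\cosh\delta}{\cosh\sigma},\quad
\gamma=Z-Y=\frac{2}{e^{2\theta_+}+e^{-2\theta_-}} .
\]
From \eqref{ric} we have $\sigma'=2\kappa\cosh\sigma\sinh\delta$ and $\delta'=2\kappa\sinh\sigma\cosh\delta-2q$. Hence
\begin{gather}
X'=2\kappa Y,\qquad Y'=2\kappa X-2qZ,\qquad Z'=-2qY,\label{XYZ}\\
\gamma'=2q\gamma-2\kappa X,\qquad X'=\kappa\Big(\frac{1-X^2}{\gamma}-\gamma\Big).\label{gX}
\end{gather}
Our conserved quantities will be
\[
A(\kappa;q):=\kappa\int(\cosh2\theta_\pm-1)\,dx,\qquad M(q):=\sum_{\kappa\in2^{\mathbb Z}}A(\kappa;q).
\]
The two signs give the same value, since $\kappa(\cosh2\theta_+-\cosh2\theta_-)=(\log\cosh\sigma)'$. The addition formula for $\sinh(\sigma-2\theta)$ gives $-X'+2\kappa X\cosh2\theta=2\kappa\sinh2\theta$. Pairing this with the linearization of \eqref{ric}, we obtain
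\begin{equation}\label{dA}
\frac{\delta A}{\delta q}=X .
\end{equation}

\subsection{Estimates at the critical regularity}
Let $\theta^0=R_\kappa q$. By Plancherel,
\begin{equation}\label{lin}
\|\theta^0\|_{\dot H^{1/2}}\le\|q\|,\qquad\kappa\|\theta^0\|_2^2\le\|q\|^2,\qquad\sum_{\kappa\in2^{\mathbb Z}}\kappa\|\theta^0\|_2^2\sim\|q\|^2 .
\end{equation}
Call a function $f$ depending on $(\kappa,q)$ \emph{small} if, for every even $n\ge2$,
\[
\int|f|^n\,dx\le C_ne^{C_n\|q\|^2}\|\theta^0\|_2^2 .
\]
Sums and products of small functions are small, and so is any function dominated by a small one. On bounded subsets of $\HH$, a small function satisfies $\|f\|_n\lesssim\kappa^{-1/n}$.

\begin{lemma}\label{crit}
Let $q\in\Sch\cap\HH$.
\begin{enumerate}
\item The functions $e^{|\theta_\pm|}-1$, $X$, $Y$, $\gamma-1$, and $\gamma^{-1}-1$ are small.
\item $M(q)\le C(\|q\|)$ and $\|q\|^2\lesssim M(q)+M(q)^2$.
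\item For $\vk\le\vk'$, $\|\theta(\vk)-\theta(\vk')\|_\infty\le C(\|q\|)\sqrt{1+\log(\vk'/\vk)}$.
\item If $A(\kappa;q)\le a$, then $\|X'\|\le C(\kappa,a)(1+\|q\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the critical Sobolev inequality in the form of Ozawa \cite{Oz}:
\[
\|f\|_k\le C\sqrt k\,\|f\|_2^{2/k}\|f\|_{\dot H^{1/2}}^{1-2/k},\qquad2\le k<\infty .
\]
For $y\ge0$ we have $(e^y-1)^n\le y^2e^{ny}$. Expanding the exponential shows that $e^{|\theta^0|}-1$ is small. The difference $\eta=\theta-\theta^0$ solves
\[
\eta'+2\kappa\cosh(\theta+\theta^0)\sinh\eta=-\kappa(\sinh2\theta^0-2\theta^0).
\]
Multiplying by $\sinh^{n-1}\eta$ and integrating gives $2\|\sinh\eta\|_n\le\|\sinh2\theta^0\|_n$. Thus $e^{|\eta|}-1$ is small, and therefore so is $e^{|\theta|}-1$. Reflection handles $\theta_+$. The other functions are dominated by $e^{2|\theta_-|+2|\theta_+|}-1$.

(2) The first bound follows from $A=2\kappa\|\sinh\theta\|_2^2$, part (1), and \eqref{lin}. For the second, write $\theta^0=\theta+\kappa R_\kappa(\sinh2\theta-2\theta)$ and use
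\begin{equation}\label{sh}
|\sinh y-y|\le\cosh y-1 .
\end{equation}
Young's inequality gives $\sqrt\kappa\,\|\theta^0\|_2\lesssim\sqrt A+A$. Now square and sum.

(3) By (1), $\|\eta\|_\infty^2\le\|\eta\|_2\|\eta'\|_2\le C(\|q\|)$, because $\eta'=\kappa(2\theta^0-\sinh2\theta)$. Cauchy--Schwarz in $\xi$ gives $\|(R_\vk-R_{\vk'})q\|_\infty^2\lesssim\|q\|^2\log(\vk'/\vk)$.

(4) We have $|Y|\le|\sinh2\theta_-|+|\sinh2\theta_+|$. By \eqref{sh}, $X'$ is bounded in $L^1+L^2$ in terms of $\kappa$ and $a$. So is $\|X\|_2$, and $|X|\le1$. Also $\|X'\|_2\lesssim_\kappa e^{C\|q\|^2}$ by (1). Therefore
\[
\|X(\cdot+h)-X\|_2^2\lesssim_{\kappa,a}\min\big(1,\ |h|,\ h^2e^{2C\|q\|^2}\big).
\]
Integration against $h^{-2}dh$ gives $\|X'\|^2=\|X\|_{\dot H^{1/2}}^2\lesssim_{\kappa,a}1+\|q\|^2$.
\end{proof}

\begin{lemma}\label{ext}
Fix $\kappa$. The map $q\mapsto X$ extends to a map $\HH\to H^1$ that is Lipschitz on bounded sets and weakly sequentially continuous. The function $A$ extends to a $C^1$ function on $\HH$, and \eqref{dA} and Lemma \ref{crit}(4) remain true.
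\end{lemma}

\begin{proof}
Let $d=\theta-\tilde\theta$ correspond to $q,\tilde q$, and let $d^0=R_\kappa(q-\tilde q)$. Then $d'+2\kappa cd=q-\tilde q$ with $0\le c-1\le\cosh2\theta+\cosh2\tilde\theta-2$. Applying \eqref{comp} to $d-d^0$ gives
\begin{equation}\label{diff}
|d|\le|d^0|+2\kappa R_\kappa\big[(\cosh2\theta+\cosh2\tilde\theta-2)|d^0|\big].
\end{equation}
By Lemma \ref{crit}(1) and Sobolev embedding, $q\mapsto\theta_\pm$ is Lipschitz on bounded sets with values in every $L^n$, $2\le n<\infty$. The derivatives of $X$ and $Y$ in $\theta_\pm$ are $O(e^{|\theta_-|+|\theta_+|})$. So $X$ and $X'=2\kappa Y$ are Lipschitz into $L^2$. Hence $A$, $X$, \eqref{dA}, \eqref{diff}, and Lemma \ref{crit}(4) extend by density.

If $\tilde q\rightharpoonup q$ in $\HH$, then $d^0\rightharpoonup0$ in $H^{1/2}$, so $d^0\to0$ in $L^4_{\rm loc}$. By \eqref{diff} and its reflection, $\tilde\theta_\pm\to\theta_\pm$ in $L^2_{\rm loc}$. Thus $\tilde X\to X$ in $L^2_{\rm loc}$, and hence weakly in $H^1$.
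\end{proof}

\section{Well-posedness of the $H_\kappa$ flow}

Formally, \eqref{XYZ} gives $4\kappa^3X=4\kappa^2q+q''-2q^3+O(\kappa^{-2})$. We therefore approximate \eqref{mKdV} by the flow of $H_\kappa=2\kappa^2\int q^2-4\kappa^3A(\kappa;q)$, namely
\begin{equation}\label{Hk}\tag{$H_\kappa$}
\frac{d}{dt}q=4\kappa^2q'-4\kappa^3X' .
\end{equation}
If $\Psi_s$ is the flow of $\frac{d}{ds}q=X'$, then the flow of \eqref{Hk} is
\begin{equation}\label{Phik}
\Phi^\kappa_tq=(\Psi_{-4\kappa^3t}\,q)(\cdot+4\kappa^2t).
\end{equation}

\begin{lemma}\label{wp}
The flow $\Psi_s$ is global and norm continuous on $\HH$. It is also global on $\Sch$, and it conserves $A(\kappa;\cdot)$.
\end{lemma}

\begin{proof}
By Lemma \ref{ext}, the vector field is Lipschitz on bounded subsets of $\HH$, and $\frac d{ds}A=\langle X,X'\rangle=0$. Lemma \ref{crit}(4) and Gr\"onwall's inequality give global existence.

The vector field is also locally Lipschitz on each space $E_k=H^k\cap L^2(|x|^{2k}dx)$. From $|\theta|\le R_\kappa|q|$, its reflection, \eqref{ric}, and Moser's composition estimate, we get $\|X'\|_{E_k}\le C(k,\kappa,\|q\|_2)\|q\|_{E_k}$. Since $qX'=-\kappa Z'$, the $L^2$ norm is conserved. So the flow is global on every $E_k$, and hence on $\Sch$.
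\end{proof}

We now introduce a second parameter $\vk$. The symbols $X,Y,Z,\gamma$ will always refer to $\kappa$, while
\begin{equation}\label{W}
W:=e^{-2\theta(\vk;q)},\qquad\text{so that}\qquad W'=-2qW+\vk(1-W^2).
\end{equation}

\begin{lemma}\label{micro}
For Schwartz solutions of \eqref{mKdV},
\[
\partial_tW=\big[(2q'+2q^2-4\vk^2)W-4\vk q\big]' .
\]
For Schwartz trajectories of $\Psi_s$ and $\vk\ne\kappa$,
\[
\partial_sW=(\kappa^2-\vk^2)^{-1}\big[\kappa\gamma W+\vk X\big]' .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta(\vk;q)$. Along any flow, $\dot\theta$ is the unique bounded solution of $(\partial_x+2\vk\cosh2\theta)\dot\theta=\dot q$. For any functions $f,a,b$, equation \eqref{ric} gives
\begin{multline*}
(\partial_x+2\vk\cosh2\theta)(f+a\cosh2\theta+b\sinh2\theta)\\
=f'+2\vk a+(a'+2qb+2\vk f)\cosh2\theta+(b'+2qa)\sinh2\theta .
\end{multline*}
Hence $\dot\theta=f+a\cosh2\theta+b\sinh2\theta$, where $(f,a,b)$ equals
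\[
(-q''+2q^3-4\vk^2q,\ 2\vk q',\ 4\vk^3-2\vk q^2)\quad\text{and}\quad\frac{\kappa}{\kappa^2-\vk^2}(\kappa X,\,-\vk Y,\,-\vk Z)
\]
for the two flows respectively. Expanding the asserted right-hand sides by \eqref{XYZ} and \eqref{W} gives $-2W\dot\theta$ in each case.
\end{proof}

Let $\Phi_t$ denote the flow of \eqref{mKdV} on $\Sch$.

\begin{corollary}\label{commute}
Let $q_0\in\Sch\cap\HH$. Then $\|\Phi_t\Phi^\kappa_sq_0\|\le C(\|q_0\|)$ for all $t,s,\kappa$. Moreover, $q(t)=\Phi_t\Phi^\kappa_{T-t}q_0$ solves
\begin{equation}\label{dflow}
\frac d{dt}q=\big[-q''+2q^3-4\kappa^2q+4\kappa^3X\big]' .
\end{equation}
\end{corollary}

\begin{proof}
Both flows commute with $q\mapsto-q$, which sends $W$ to $W^{-1}$. We have $2A(\vk)=\vk\int(W+W^{-1}-2)$. So Lemmas \ref{wp} and \ref{micro} show that both flows conserve every $A(\vk)$. The bound follows from Lemma \ref{crit}(2).

Differentiate $A(\kappa;\Phi_tq)=A(\kappa;q)$ with respect to the data. This shows that $\langle X,v\rangle$ is constant for every Schwartz solution of the linearized equation $v_t=-v'''+6(q^2v)'$. Hence $X_t=-X'''+6q^2X'$ under \eqref{mKdV}. Thus $X'$, like $q'$, solves the linearized equation. By uniqueness for that equation, $\Phi_t$ preserves the vector field of \eqref{Hk}. This gives \eqref{dflow}.
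\end{proof}

\section{Symplectic non-squeezing for the $H_\kappa$ flow}

\begin{theorem}\label{sns Hk}
Each $\Phi^\kappa_t$ is weakly sequentially continuous on $\HH$. Under the hypotheses of Theorem \ref{sns mKdV}, there is $q_0\in\Sch\cap\HH$ with $\|q_0-z\|<R$ and $|\Lambda_l(\Phi^\kappa_Tq_0)-\alpha|>r$.
\end{theorem}

\begin{proof}
The translation in \eqref{Phik} can be absorbed into $l$. So we may consider $\Psi_{s_0}$ for a fixed $s_0\in\R$.

Choose increasing finite-dimensional $J$-invariant subspaces $V_n\subset\Sch\cap\HH$ with dense union. For instance, use functions with Fourier transforms in $C_c^\infty(\R\setminus\{0\})$. Let $\Pi_n$ be the orthogonal projection of $\HH$ onto $V_n$. With the norm of $\HH$ and the form $\omega$, each $V_n$ is a standard symplectic space. The smooth Hamiltonian $A|_{V_n}$ generates
\begin{equation}\label{gal}
\tfrac{d}{ds}q_n=\Pi_n\big[X(q_n)'\big].
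\end{equation}
This flow conserves $A$. By Lemma \ref{crit}(4), it is global. Its trajectories with bounded data are bounded and Lipschitz in $\HH$ for $|s|\le|s_0|$, uniformly in $n$.

Take $r<r'<R'<R$ and put $e=|\partial_x|l$. Apply Theorem \ref{gromov} in $V_n$, with center $\Pi_nz$ and direction $\Pi_ne/\|\Pi_ne\|$. These converge to $z$ and $e$. We obtain solutions of \eqref{gal} with
\[
\limsup_n\|q_n(0)-z\|\le R',\qquad\liminf_n|\Lambda_l(q_n(s_0))-\alpha|\ge r' .
\]
By Arzel\`a--Ascoli, a subsequence converges weakly, for each $|s|\le|s_0|$, to a Lipschitz curve $q(s)$. Lemma \ref{ext} and the strong convergence $\Pi_n\to I$ let us pass to the limit in the integral form of \eqref{gal}. Thus $q(s)=\Psi_sq(0)$, with $\|q(0)-z\|\le R'$ and $|\Lambda_l(q(s_0))-\alpha|\ge r'$. By norm continuity of $\Psi_{s_0}$, any Schwartz $q_0$ close enough to $q(0)$ will do.

The same compactness argument without $\Pi_n$, together with uniqueness of trajectories, proves weak continuity.
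\end{proof}

\section{From the $H_\kappa$ flow to mKdV}

\subsection{A positive current}
By Lemma \ref{micro}, Schwartz solutions of \eqref{dflow} satisfy $\partial_tW=j'$, where
\begin{equation}\label{j}
j=BW+4\vk^2(\gamma-1)W-4\vk(q-\kappa X)+\frac{4\vk^3(\vk\gamma W+\kappa X)}{\kappa^2-\vk^2}
\end{equation}
and
\[
B=2q'+2q^2+4\kappa^2(\gamma-1).
\]
Put $h=\frac12\log\gamma$. By \eqref{gX}, $h'=q-\kappa X/\gamma$.

\begin{lemma}\label{positive}
For every $q\in\Sch$ and $\kappa>0$ we have $B=\PP+E'-2qE$, where
\[
E=2h'+\kappa X(\gamma-\gamma^{-1}+3\gamma X^2)
\]
and, for an absolute constant $c>0$,
\[
\PP\ge c\big[(h')^2+\kappa^2(\gamma-1)^2+\kappa^2X^4\big].
\]
\end{lemma}

\begin{proof}
Write $D=\partial_x-2q$ and $F(X)=X+3X^3$, so that $E=2q-3\kappa X/\gamma+\kappa\gamma F(X)$. From \eqref{gX},
\begin{align*}
D(2q)&=2q'-4q^2,\\
D(X/\gamma)&=\kappa(1+X^2)\gamma^{-2}-\kappa-4qX/\gamma,\\
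D(\gamma F(X))&=-2\kappa XF(X)+\kappa(1-X^2-\gamma^2)(1+9X^2).
\end{align*}
Set $s=X^2\in[0,1]$. Then $\PP:=B-DE=6(h')^2+\kappa^2G$, where
\begin{align*}
G&=\gamma^2+4\gamma-8+\frac{3(1-s)}{\gamma^2}+(9\gamma^2-6)s+15s^2\\
&=a(\gamma-1)^2+b(\gamma-1)s+15s^2,
\end{align*}
with $a=\gamma^{-2}(\gamma^2+6\gamma+3)\ge1$ and $b=3\gamma^{-2}(1+\gamma)(1+3\gamma^2)$.

We must show $G\gtrsim(\gamma-1)^2+s^2$. This is clear for $\gamma\ge1$. For $\frac13\le\gamma\le1$ we have $1+3\gamma^2\le4\gamma$ and $5(1+\gamma)^2\le2(\gamma^2+6\gamma+3)$. Hence $b^2\le\frac{24}{25}\cdot60a$, and the quadratic form is uniformly positive. For $\gamma\le\frac13$, the first formula gives $G\ge19-33s+15s^2\ge1$.
\end{proof}

Note that $\PP$ does not depend on $\vk$. We next show that $\PP W$ is the main part of $j$. Let $\varpi(x)=(1+x^2)^{-1}$.

\begin{lemma}\label{error}
Fix $\vk\ge1$, $R_0>0$, and a function $\chi$ with $|\chi|+|\chi'|+|\chi''|\lesssim\varpi$. For $\kappa\ge2\vk$ and Schwartz $q$ with $\|q\|\le R_0$,
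\[
\Big|\int\chi\,(j-\PP W)\,dx\Big|\lesssim_{\vk,R_0,\chi}\kappa^{-\frac14}\Big(1+\int\varpi\,\PP W\,dx\Big).
\]
\end{lemma}

\begin{proof}
Here ``small'' refers to the parameter $\kappa$. By Lemma \ref{crit}(1), $W^{\pm1}-1$ is bounded in every $L^n$, $2\le n<\infty$. The second and fourth terms of \eqref{j} therefore contribute $O(\kappa^{-1/2})$. By Lemma \ref{positive} and \eqref{W},
\[
BW-\PP W=(EW)'-\vk(1-W^2)E .
\]
So it remains to estimate $\int EF$ and $\int(q-\kappa X)F$, where $F$ is one of $\chi$, $\chi'W$, $\chi W^2$.

For any small $f$, H\"older's inequality gives
\begin{equation}\label{hold}
\int\varpi(1+W^3)\sqrt\PP\,|f|\lesssim\|f\|_4\Big(\int\varpi\,\PP W\Big)^{\frac12}\lesssim\kappa^{-\frac14}\Big(\int\varpi\,\PP W\Big)^{\frac12}.
\end{equation}
Now
\begin{align*}
E-2h'&=\kappa(\gamma-1)\cdot(1+\gamma^{-1})X+\kappa X^2\cdot3\gamma X,\\
q-\kappa X-h'&=-\kappa(\gamma-1)\cdot\gamma^{-1}X .
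\end{align*}
Each is bounded by $\sqrt\PP$ times a small function, so \eqref{hold} applies.

This leaves $\int h'F=-\int hF'$. By \eqref{W}, $|F'|\lesssim\varpi(1+W^3)(1+|q|)$. The function $h$ is small, because $|h|\le|\gamma-1|(1+\gamma^{-1})$. So the part without $q$ is $O(\kappa^{-1/2})$. Finally,
\[
|hq|\le|h'|\,|h|+\kappa|\gamma-1|\cdot(1+\gamma^{-1})\gamma^{-1}|X|,
\]
and \eqref{hold} applies again.
\end{proof}

\subsection{Approximation on critical balls}

\begin{theorem}\label{approx}
For all $R_0,T>0$ and $l\in\dot H^{1/2}$,
\[
\lim_{\kappa\to\infty}\ \sup\big\{|\langle l,\Phi_Tq_0-\Phi^\kappa_Tq_0\rangle|:\ q_0\in\Sch,\ \|q_0\|\le R_0\big\}=0 .
\]
\end{theorem}

\begin{proof}
Let $q(t)=\Phi_t\Phi^\kappa_{T-t}q_0$, so that $q(0)=\Phi_T^\kappa q_0$ and $q(T)=\Phi_Tq_0$. By Corollary \ref{commute}, $q$ solves \eqref{dflow} and $\|q(t)\|\le C(R_0)$. In particular, we may assume $l\in\Sch$. All limits below are uniform in $q_0$.

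A tilde will denote a quantity computed for the solution $-q$; thus $\tilde W=W^{-1}$. Set
\[
I(\vk)=\int_0^T\!\!\int\varpi\,(\PP W+\tilde\PP\tilde W)\,dx\,dt<\infty .
\]
Let $\Omega(x)=\int_{-\infty}^x\varpi$. Since $j\to4\vk^4/(\kappa^2-\vk^2)$ at spatial infinity,
\[
\frac d{dt}\int\Omega\,(W+\tilde W-2)=-\int\varpi\,(j+\tilde j)+O_\vk(\kappa^{-2}).
\]
The integral on the left lies between $0$ and $2\pi A(\vk)/\vk\le C(R_0)/\vk$. Integrating in time and using Lemma \ref{error},
\[
I(\vk)\le C(R_0)\vk^{-1}+C(\vk,R_0,T)\,\kappa^{-\frac14}\big(1+I(\vk)\big).
\]
Hence $\limsup_{\kappa\to\infty}I(\vk)\le C(R_0)/\vk$ for every $\vk\ge1$.

This bound improves itself. The functions $\PP$ and $\tilde\PP$ are nonnegative and independent of $\vk$. So for $\vk'\ge\vk$, Lemma \ref{crit}(3) gives
\[
\limsup_{\kappa\to\infty}I(\vk)\le e^{C\sqrt{1+\log\vk'}}\limsup_{\kappa\to\infty}I(\vk')\le\frac{Ce^{C\sqrt{1+\log\vk'}}}{\vk'},
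\]
with $C=C(R_0)$. Letting $\vk'\to\infty$, we find that $I(\vk)\to0$ for each fixed $\vk$.

Lemma \ref{error} with $\chi=l'$ now shows that
\[
\langle l,W(T)-W(0)\rangle=-\int_0^T\!\!\int l'j\,dx\,dt\to0,
\]
and the same holds for $\tilde W$. By \eqref{ric}, $q=\theta(\vk)'+\frac\vk2(\tilde W-W)$, and $\|\theta(\vk)\|_2\le C(R_0)\vk^{-1/2}$. Therefore
\[
\limsup_{\kappa\to\infty}|\langle l,q(T)-q(0)\rangle|\le C(R_0)\|l'\|_2\,\vk^{-\frac12}.
\]
Sending $\vk\to\infty$ completes the proof.
\end{proof}

\section{Symplectic non-squeezing for the mKdV flow}

\begin{proof}[Proof of Theorem \ref{sns mKdV}]
Fix $r<r'<R$. Apply Theorem \ref{approx} to $l$ and $Jl$, with $R_0=\|z\|+R$. It gives a $\kappa$ such that
\[
|\Lambda_l(\Phi_Tq_0)-\Lambda_l(\Phi^\kappa_Tq_0)|<r'-r
\]
for all Schwartz $q_0$ with $\|q_0-z\|<R$. By Theorem \ref{sns Hk}, one such $q_0$ satisfies $|\Lambda_l(\Phi^\kappa_Tq_0)-\alpha|>r'$. Then $\Phi_tq_0$ satisfies \eqref{sns}.
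\end{proof}

\begin{proof}[Proof of Theorem \ref{weak mKdV}]
By the symmetry $(t,x)\mapsto(-t,-x)$, we may take $t>0$. The maps $\Phi^\kappa_t$ are norm continuous, so the bound of Corollary \ref{commute} holds for them on all of $\HH$. Likewise, by Theorem \ref{approx} and density, the functions $q\mapsto\langle l,\Phi^\kappa_tq\rangle$ converge uniformly on balls of $\HH$. Thus $\Phi^\kappa_tq$ has a weak limit, which obeys the same bound and equals $\Phi_tq$ for Schwartz $q$. By Theorem \ref{sns Hk} and the uniform convergence, this limit is weakly sequentially continuous in $q$. Uniqueness follows from density.
\end{proof}

\section{Soliton trains for the quartic flow}

From now on, ``solution'' means Schwartz solution of \eqref{qKdV}. We will use the following consequence of the usual $H^4$ energy estimate for a difference and Gr\"onwall's inequality.

\begin{lemma}\label{pert}
Let $U\in C^1([0,T];\Sch)$ be bounded by $C_0$ in $W^{5,\infty}$, and let $e=U_t+(U''+U^4)'$. If $\|e\|_{L^1_tH^4}$ is small enough in terms of $C_0$ and $T$, then the solution $w$ with data $U(0)$ satisfies $\|w-U\|_{L^\infty_tH^4}\lesssim_{C_0,T}\|e\|_{L^1_tH^4}$.
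\end{lemma}

Let $Q$ be the even positive decaying solution of $Q''-Q+Q^4=0$. It satisfies $|Q^{(k)}|\lesssim_k Q\sim e^{-|x|}$. We need Weinstein's coercivity estimate \cite{Wei}, as used in \cite{MMT}: for $f\in H^1$,
\begin{equation}\label{wein}
\int(f')^2+f^2-4Q^3f^2\,dx\ge c\|f\|_{H^1}^2-C\big(\langle f,Q\rangle^2+\langle f,Q'\rangle^2\big).
\end{equation}

\begin{proposition}\label{train}
Let $0\le\rho\in C_c^\infty$ be nonzero and supported in the interior of a compact interval $I$. For $K\in\mathbb N$, define $\lambda$ by $K\lambda^{-1/3}\int Q=\int\rho$. Let $w_K$ be solutions, bounded in $C([0,T];H^4)$ uniformly in $K$, such that
\begin{equation}\label{hyp}
\sum_{k\le3}|\partial_x^kw_K(t,x)|\lesssim\big(1+\lambda^2(T-t)\big)^{-3}\quad\text{when }x+\lambda^2(T-t)\in I .
\end{equation}
Then there are solutions $q_K$ such that, for $t=0$ and for $t=T$,
\[
\big\|q_K(t)-w_K(t)-\rho\big(\cdot+\lambda^2(T-t)\big)\big\|\to0\qquad\text{as }K\to\infty .
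\]
\end{proposition}

\begin{proof}
Put $\eps=\lambda^{-1/3}\sim K^{-1}$.

\emph{Step 1: Discretization.} Choose $x_1<\dots<x_K$ with $\int_{-\infty}^{x_j}\rho=(j-\frac12)\eps\int Q$. Since $\rho$ is bounded, $x_{j+1}-x_j\gtrsim\eps$. Suppose $\max_j|\tilde x_j-x_j|=o(\eps)$, and let
\[
f=\sum_j\lambda^{\frac23}Q(\lambda(\cdot-\tilde x_j))-\rho .
\]
Then $f$ has mean zero. Its primitive is $O(\eps)$ and decays exponentially outside $I$. Also $\|f\|_{4/3}\lesssim(K\lambda^{-1/9})^{3/4}\lesssim\eps^{-1/2}$. Since $J$ is bounded on $L^{4/3}$,
\begin{equation}\label{disc}
\|f\|^2\le\|Jf\|_{4/3}\|\partial_x^{-1}f\|_4\lesssim\eps^{\frac12}.
\end{equation}
We let $q_K$ have data $w_K(0)+\sum_j\lambda^{2/3}Q(\lambda(\cdot+\lambda^2T-x_j))$. The claim at $t=0$ follows from \eqref{disc}.

\emph{Step 2: Rescaling and modulation.} Replace each solution $q$ by the solution $\eps^2q(\eps^9t,\eps^3x)$. Let $w$ be the rescaled $w_K$, and let $w+u$ be the rescaled $q_K$. Time now runs over $[0,T_*]$, where $T_*=\eps^{-9}T$. Set
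\[
y_j^0=\lambda x_j-(T_*-t),\quad\tau=1+\eps^3(T_*-t),\quad\nu=\eps^{\frac43}\tau^{-2},\quad b=\eps^{\frac32}\tau^{-3}.
\]
Then $b\le\nu$, and $\int_0^t\tau^{-k}\lesssim\eps^{-3}\tau(t)^{1-k}$ for $k>1$. The points $y_j^0$ are separated by at least $d=c\eps^{-2}$. Everywhere,
\begin{equation}\label{wb}
|w|\lesssim\eps^2,\qquad|w'|+|w_t|\lesssim\eps^5 .
\end{equation}
By \eqref{hyp}, these bounds gain a factor $\tau^{-3}$ within distance $c\eps^{-3}$ of any $y_j^0$. Also $\|w\|_2\lesssim1$.

By the implicit function theorem, we may write
\[
u=S+v,\qquad S=\sum_jQ_j,\qquad Q_j=Q(\cdot-y_j(t)),\qquad\langle v,Q_j'\rangle=0,
\]
with $v(0)=0$ and $y_j(0)=y_j^0(0)$, for as long as
\begin{equation}\label{boot}
\|v\|_{H^1}\le\nu\qquad\text{and}\qquad\max_j|y_j-y_j^0|\le\eps^{-\frac74}.
\end{equation}
We will improve both bounds, so that they hold on all of $[0,T_*]$.

Terms containing two different solitons, or a soliton at distance $\gtrsim d$ from its center, are $O(e^{-c/\eps})$. We omit them. This is harmless, since $K$, $T_*$, and $b^{-1}$ are bounded by powers of $\eps^{-1}$.

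The remainder satisfies
\begin{equation}\label{veq}
v_t+(v''+F)'=\sum_j(\dot y_j-1)Q_j',\qquad F=(w+S+v)^4-w^4-\sum_jQ_j^4 ,
\end{equation}
and $|F|\lesssim S(|v|+|w|)+v^4+|w|^3|v|$. Differentiating the orthogonality conditions gives $|\dot y_j-1|\lesssim\mu_j:=\int Q_j(|v|+|w|)$. Since $K^{1/2}\eps^2\tau^{-3}\sim b$,
\begin{equation}\label{mod}
\|\mu\|_{\ell^2}\lesssim\nu,\qquad\|\mu\|_{\ell^1}\lesssim\eps^{-\frac12}\nu .
\end{equation}
Thus $|y_j-y_j^0|\lesssim\int\nu\,dt\lesssim\eps^{-5/3}$. This improves the second bound in \eqref{boot}.

\emph{Step 3: Local masses.} Let $N(w,u)=\frac15u^5+wu^4+2w^2u^3+2w^3u^2$, so that $u_t+(u''+N_u)'=0$. Take a cutoff $\chi$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Set $\chi_j=\chi((x-y_j^0)/d)$. Then
\[
\frac d{dt}\int\chi_ju^2=\int\chi_j'\big(2uN_u-2N-u^2-3(u')^2\big)+\chi_j'''u^2-2\chi_jw'N_w .
\]
On $\supp\chi_j'$ we may replace $u$ by $v$. Moreover, $|N_w|\lesssim S+v^2$. So the right side is bounded by a constant times
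\[
\eps^2\int_{\supp\chi_j}\big((v')^2+v^2\big)+\eps^5\tau^{-3}.
\]
Its $\ell^2$ norm in $j$ is $O(\eps^2\nu^2+\eps^3b)$. On the other hand,
\[
\int\chi_ju^2=\int Q^2+2\langle v,Q_j\rangle+\int\chi_jv^2 .
\]
Integrating in time, we obtain
\begin{equation}\label{aj}
\Big(\sum_j\langle v,Q_j\rangle^2\Big)^{\frac12}\lesssim\nu^2+\eps^{\frac53}\tau^{-3}+\eps^{\frac32}\tau^{-2}\lesssim\eps^{\frac32}\tau^{-2}.
\end{equation}

\emph{Step 4: Energy.} Define
\[
\mathcal E=\int\tfrac12(u')^2+\tfrac12u^2-N(w,u)+wS^4\,dx .
\]
The last term cancels the leading interaction between the train and $w$. Indeed,
\[
\frac{d\mathcal E}{dt}=-\int(N_w-S^4)(w_t+w')+\sum_j(\dot y_j-1)\int w'Q_j^4,
\]
and $|N_w-S^4|\lesssim S(|v|+|w|)+v^4+w^2v^2$. By \eqref{wb} and \eqref{mod},
\[
\Big|\frac{d\mathcal E}{dt}\Big|\lesssim\eps^5\tau^{-3}\eps^{-\frac12}\nu+\eps^5\nu^4+\eps^9\|v\|_2^2\lesssim\eps^3b\nu+\eps^9\|v\|_2^2 .
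\]
Let $e_0=\int\frac12(Q')^2+\frac12Q^2-\frac15Q^5$. Expanding $\mathcal E$ and using the equation for $Q$,
\[
\mathcal E=Ke_0+\tfrac12\int\big((v')^2+v^2-4S^3v^2\big)+O\big(\eps\|v\|_{H^1}^2+b\nu\big).
\]

Take a partition $\sum_{j=0}^K\phi_j^2=1$ at scale $d$. Here $\phi_1,\dots,\phi_K$ have disjoint supports, and $\phi_j=1$ within $d/4$ of $y_j^0$. Apply \eqref{wein} to each $\phi_jv$, $j\ge1$. The localization error is $O(d^{-2}\|v\|_2^2)$. So the quadratic form above is at least $c\|v\|_{H^1}^2-C\sum_j\langle v,Q_j\rangle^2$, with constants independent of $K$.

Since $b\nu=\eps^{17/6}\tau^{-5}$, these estimates and \eqref{aj} give
\[
\|v(t)\|_{H^1}^2\lesssim\eps^{\frac{17}6}\tau(t)^{-4}+\eps^9\int_0^t\|v\|_2^2 .
\]
The function $\tau^{-4}$ increases, and $\eps^9T_*=T$. Gr\"onwall's inequality yields $\|v\|_{H^1}\lesssim\eps^{1/12}\nu$. This closes the bootstrap.

\emph{Step 5: Low frequencies.} By \eqref{veq} and \eqref{mod},
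\[
|\hat v(T_*,\xi)|\lesssim|\xi|\int_0^{T_*}\Big(\|F\|_1+\sum_j|\dot y_j-1|\Big)dt\lesssim|\xi|\int_0^{T_*}\eps^{-\frac12}\nu\,dt\lesssim\eps^{-\frac{13}6}|\xi| .
\]
Use this for $|\xi|\le\eps^{7/3}$, and use $\|v\|_2\le\eps^{4/3}$ for the other frequencies. We obtain $\|v(T_*)\|^2\lesssim\eps^{1/3}$.

Undoing the scaling multiplies the $\HH$ norm by $\eps$. It places the solitons, at time $T$, within $O(\eps^{4/3})$ of the points $x_j$. The claim at $t=T$ now follows from \eqref{disc}.
\end{proof}

\section{Symplectic non-squeezing for the quartic flow}

Let $\mathcal Y(z,R)$ be the weak closure in $H^{-1/2}$ of the set in Theorem \ref{dense}. Fix an even $\psi\in C_c^\infty(-1,1)$ that equals $1$ near $0$ and is nonincreasing on $[0,\infty)$.

\begin{lemma}\label{add}
If $0\le g\in C_c^\infty$ and $R<R'$, then $\mathcal Y(z,R)+g\subset\mathcal Y(z,R')$.
\end{lemma}

\begin{proof}
Let $\rho,\tilde\rho\in C_c^\infty$ be nonnegative, with the same positive integral. Assume that $\supp\tilde\rho$ lies strictly to the left of $\supp\rho$. We first show that
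\begin{equation}\label{step}
\mathcal Y(z,R)+\rho\subset\mathcal Y\big(z,R+\|\rho-\tilde\rho\|\big).
\end{equation}
Let $w^0$ be a solution with $\|w^0(0)-z\|<R$, and let $w^1$ be the solution with data $-\tilde\rho$. Let $w_K$ be the solution with data $w^0(0)-\tilde\rho(\cdot+\lambda^2T)$. By Lemma \ref{pert} and Schwartz decay,
\[
w_K(t)=w^0(t)+w^1(t,\cdot+\lambda^2T)+O_{H^4}(\lambda^{-6}).
\]

Choose the interval $I$ of Proposition \ref{train} to the right of $\supp\tilde\rho$. The term $w^0$ satisfies \eqref{hyp} by its spatial decay. For $y\ge\min I$, all space and time derivatives of $w^1$ vanish at $(0,y)$. Taylor's formula in $t$ therefore gives
\[
|\partial_x^kw^1(t,y)|\lesssim t^3(1+|y|)^{-3}\lesssim\lambda^{-6}\qquad\text{for }y\in I+\lambda^2t .
\]
Hence $w_K$ satisfies \eqref{hyp}. Proposition \ref{train} provides solutions with
\[
q_K(0)=w^0(0)+(\rho-\tilde\rho)(\cdot+\lambda^2T)+o_\HH(1),\qquad q_K(T)\rightharpoonup w^0(T)+\rho\ \text{ in }H^{-\frac12}.
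\]
Taking weak closures proves \eqref{step}.

Now let $\varphi_n=\frac1n\sum_{k=n+1}^{2n}\psi(2^k\cdot)$. The $\dot H^{1/2}$ inner product of the terms with indices $k$ and $k'$ is $O(2^{-|k-k'|})$. Thus $\|\varphi_n'\|\lesssim n^{-1/2}$. Write $-\varphi_n'=\rho_n-\tilde\rho_n$, where $\rho_n=-\varphi_n'1_{x>0}$ and $\tilde\rho_n(x)=\rho_n(-x)$. The function $\rho_n$ is a smooth probability density supported in $(0,2^{-n})$.

Apply \eqref{step} successively to the terms of a Riemann sum for $g*\rho_n$. The radius grows by $O(n^{-1/2})$ in total, uniformly as the mesh tends to zero. So $\mathcal Y(z,R)+g*\rho_n\subset\mathcal Y(z,R')$ for large $n$. Finally, $g*\rho_n\to g$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
By density, we may shrink $R$ and assume $z\in C_c^\infty\cap\HH$. It suffices to show that each $y\in C_c^\infty$ belongs to $\mathcal Y(z,R)$.

Fix $a>\|z\|_\infty+\|y\|_\infty$ and put $U_L=-a\psi(\cdot/L)$. For large $L$, both $z-U_L$ and $y-U_L$ are nonnegative. Let $w$ be the solution with data $U_L$. Lemma \ref{pert}, applied to the time-independent function $U_L$, gives $\|w(T)-U_L\|_{H^4}\lesssim L^{-1/2}$.

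Any fixed solution satisfies \eqref{hyp}. Apply Proposition \ref{train} to $w$ and $\rho=z-U_L$, after the symmetry $(t,x)\mapsto(T-t,-x)$. We obtain solutions with
\[
\|q_K(0)-z\|\to0,\qquad q_K(T)=w(T)+\rho(\cdot-\lambda^2T)+o_\HH(1)\rightharpoonup w(T).
\]
Thus $w(T)\in\mathcal Y(z,R/2)$. Lemma \ref{add} with $g=y-U_L$ shows that $y+w(T)-U_L\in\mathcal Y(z,R)$. Letting $L\to\infty$ gives $y\in\mathcal Y(z,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sns qKdV}]
For $l\in H^{1/2}$, the map $\Lambda_l:H^{-1/2}\to\C$ is weakly continuous and onto. So $\{|\Lambda_l-\alpha|>r\}$ is a nonempty weakly open set. By Theorem \ref{dense}, it contains $q(T)$ for some solution with $\|q(0)-z\|<R$.
\end{proof}

\end{document}
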